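\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Bl}{\mathrm{Black}}
\newcommand{\Mm}{\mathrm{Maximin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{No Hyperplane Rule is the Stablest Condorcet Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ranked voting rule is a Condorcet method if it elects a candidate who wins every pairwise contest whenever there is one. Heilman (2022) asked which fair, low influence Condorcet method best withstands random corruption of the ballots, and proposed no candidate. We show that for every number $k\geq3$ of candidates and every correlation $0<\rho<1$, no hyperplane rule is optimal. This excludes the rules of Black, Kemeny, Schulze, Nanson and Baldwin, as well as maximin and ranked pairs. For three candidates we answer the question at both ends of the noise range: the nearly optimal rules converge to Black's rule as $\rho\to0$, and to the maximin rule as $\rho\to1$. We do not determine the optimal rule at a fixed value of $\rho$.
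\end{abstract}
\maketitle

\section{Introduction}

The \emph{noise stability} of a voting rule is the probability that the winner stays the same when a random fraction of the ballots is replaced by random ones. For large elections in which no voter has much influence, maximizing this probability amounts to finding an optimal partition of Gaussian space.

With two candidates the problem is solved. Half-spaces are optimal by Borell's theorem \cite{borell85}, and consequently majority is the stablest fair rule with small influences \cite{moo10}. With more candidates and single-choice ballots, the natural comparison is with plurality, whose Gaussian limit is a partition into cones over the facets of a regular simplex \cite{kkmo07,im12}. This partition is optimal for three equal parts at small positive correlation \cite{ht21}, and it minimizes Gaussian perimeter \cite{mn22}. Its translates do not maximize noise stability when the parts are unequal \cite{hmn16}.

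\subsection{Ranked ballots}
When voters rank the candidates, one usually asks more of a rule than fairness. The oldest requirement is Condorcet's: a candidate who beats each rival head to head must be elected. Such a candidate need not exist, and the many known Condorcet methods differ in how they then choose a winner. Black's rule \cite{black58} uses the Borda count. The maximin rule elects the candidate whose worst defeat is the mildest.

Heilman \cite{heilman22} studied noise stability for ranked ballots. Under the Condorcet \emph{loser} criterion he conjectured that the Borda count is stablest. This case is governed by the simplex partition, which is the Gaussian limit of the Borda count. He also posed the problem under the Condorcet \emph{winner} criterion, where the Borda count is not allowed, and he made no conjecture there. In Gaussian terms the latter is an obstacle problem: each part of the partition must contain a prescribed cone. We know of no earlier work that proves or disproves the optimality of a particular rule for it.

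\subsection{Our Results}
The classical Condorcet methods are \emph{hyperplane rules} \cite{mpr13}, also called generalized scoring rules \cite{xc08}. That is, the winner is decided by finitely many linear inequalities in the vote shares. Our main result is that \emph{no hyperplane rule is the stablest Condorcet method}, for any number of candidates and any level of noise.

For three candidates we also prove positive results. Black's rule is asymptotically optimal when the noise is high, and the maximin rule is asymptotically optimal when the noise is low. In each regime the optimal rule is asymptotically unique. So the answer to Heilman's question depends on the level of noise.

\subsection{Proof Techniques}
As in Heilman, Mossel and Neeman \cite{hmn16}, we combine a first variation identity with the analyticity of the Ornstein--Uhlenbeck operator along a flat interface. For partitions into cones, the identity forces the reflection in any unconstrained flat interface to exchange the two adjacent parts. We then follow the image, under such a reflection, of the wall between two Condorcet cones. The correlations between pairwise margins leave no place for this image to go.

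At high noise we maximize the sum of the squared first moments of the parts. This functional is convex, but the region without a Condorcet winner is narrow enough for its linear term to dominate its quadratic term. At low noise we pass to Gaussian perimeter, using the subadditivity of rotation sensitivity from \cite{ko12} in a compactness argument like that of \cite{eo15}. What remains is a Steiner problem in a spherical triangle.

\subsection{What Remains Open}
Our results do not give a complete solution of Heilman's problem. We do not describe the optimal rule at a fixed correlation, and the two asymptotic results are proved only for three candidates.

\section{Definitions and Main Results}

\subsection{Discrete Noise Stability}
Fix $k\geq3$, and let $\mathfrak S_k$ be the set of rankings of $[k]=\{1,\ldots,k\}$. A \emph{rule} is a map $f_n\colon\mathfrak S_k^n\to[k]$. Throughout, $\sigma$ is uniform in $\mathfrak S_k^n$ and $0<\rho<1$.

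\begin{definition}[\textbf{Stability and Influences}]
Form $\sigma'$ by keeping each ballot of $\sigma$ with probability $\rho$ and resampling it otherwise, independently. Set $\Stab_\rho(f_n)=\P[f_n(\sigma)=f_n(\sigma')]$. The \emph{influence} of a voter is the probability that resampling that voter's ballot changes the winner.
\end{definition}

\begin{definition}[\textbf{Admissible Rules}]
A rule is a \emph{Condorcet method} if it elects $a$ whenever, for each $b\neq a$, a strict majority ranks $a$ above $b$. A sequence $(f_n)$ of Condorcet methods is \emph{admissible} if its largest influence tends to $0$ and $\P[f_n=a]\to1/k$ for every $a$. Let
\[
s_k(\rho)=\sup\Big\{\limsup_{n\to\infty}\Stab_\rho(f_n)\colon (f_n)\text{ is admissible}\Big\}.
\]
\end{definition}

\subsection{Hyperplane Rules are not Optimal}

\begin{definition}[\textbf{Hyperplane Rules}]
Cut the simplex of probability vectors on $\mathfrak S_k$ by finitely many hyperplanes, and label each open chamber with a candidate. A sequence $(f_n)$ is a \emph{hyperplane rule} if $f_n$ returns the label of the chamber containing the vector of vote shares. On the hyperplanes themselves $f_n$ is arbitrary.
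\end{definition}

The rules named in the abstract are admissible hyperplane rules, however ties are broken. For a hyperplane rule $f=(f_n)$, the Central Limit Theorem shows that $\Stab_\rho(f_n)$ converges. We write $\Stab_\rho(f)$ for the limit.

\begin{theorem}[\textbf{Hyperplane Rules are not Stablest}]\label{thm:main}
Let $k\geq3$ and $0<\rho<1$. Every admissible hyperplane rule $f$ satisfies $\Stab_\rho(f)<s_k(\rho)$.
\end{theorem}

\subsection{Three Candidates}
Set
\[
r_0=\arctan\frac1{\sqrt2},\qquad c_*=\frac{\pi+3r_0}{\pi^2}\approx0.505 .
\]

\begin{theorem}[\textbf{Black's Rule and Maximin}]\label{thm:three}
Let $k=3$.
\begin{itemize}
\item[(a)] There is an absolute constant $C$ such that $s_3(\rho)\leq\Stab_\rho(\Bl)+C\rho^{7/3}$. Every admissible sequence with $\liminf_n\Stab_\rho(f_n)\geq\Stab_\rho(\Bl)$ satisfies
\[
\limsup_{n\to\infty}\P[f_n\neq\Bl]\leq C\rho^{2/3}.
\]
\item[(b)] As $\rho\to1$, both $1-s_3(\rho)$ and $1-\Stab_\rho(\Mm)$ equal $(c_*+o(1))\arccos\rho$. There is a function $\omega$, with $\omega(\rho)\to0$ as $\rho\to1$, such that every admissible sequence with $\liminf_n\Stab_\rho(f_n)\geq\Stab_\rho(\Mm)$ satisfies
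\[
\limsup_{n\to\infty}\P[f_n\neq\Mm]\leq\omega(\rho).
\]
\end{itemize}
\end{theorem}

\subsection{Gaussian Noise Stability}
Let $\gamma$ be the standard Gaussian measure on $\R^N$, where $N\geq\binom k2$. For bounded measurable $u$, put
\[
T_\rho u(y)=\int u(\rho y+\sqrt{1-\rho^2}\,v)\,d\gamma(v).
\]
This function is real analytic. On $L^2(\gamma)$, the operator $T_\rho$ multiplies Hermite polynomials of degree $j$ by $\rho^j$, so it is compact, positive and injective.

Fix unit vectors $\nu_{ab}=-\nu_{ba}\in\R^N$, for $a\neq b$ in $[k]$, such that
\begin{equation}\label{eq:gram}
\ip{\nu_{ab}}{\nu_{ac}}=\tfrac13,\qquad\ip{\nu_{ab}}{\nu_{cd}}=0\qquad(a,b,c,d\text{ distinct}).
\end{equation}
These numbers are the correlations between the pairwise comparisons on a uniformly random ballot. The Gram matrix of $(\nu_{ab})_{a<b}$ is at least $\frac13$ times the identity, so these vectors are linearly independent. Define the \emph{margins}, the \emph{Condorcet cones} and the \emph{free region} by
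\[
m_{ab}(y)=\ip{\nu_{ab}}{y},\qquad C_a=\{m_{ab}>0\text{ for all }b\neq a\},\qquad F=\R^N\setminus\bigcup_a\overline{C_a}.
\]
The cones $C_a$ are disjoint and have equal measures, and $\gamma(F)>0$.

\begin{definition}[\textbf{Condorcet Partitions}]
A \emph{Condorcet partition} is a measurable partition $A=(A_1,\ldots,A_k)$ of $\R^N$ with $C_a\subseteq A_a$ for all $a$. It is \emph{balanced} if $\gamma(A_a)=1/k$ for all $a$. It is \emph{conical} if each $A_a$ is invariant under dilations. It is \emph{polyhedral} if, up to null sets, each $A_a$ is a union of chambers of a finite arrangement of hyperplanes through the origin.

A \emph{fractional Condorcet partition} is a measurable map $\phi$ from $\R^N$ to the simplex of probability vectors on $[k]$, with $\phi_a=1$ on $C_a$. We identify $A$ with $(1_{A_a})_a$, and we set
\[
S_\rho(\phi)=\sum_a\int\phi_aT_\rho\phi_a\,d\gamma,\qquad M_a(\phi)=\int y\,\phi_a(y)\,d\gamma(y).
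\]
\end{definition}

Theorem \ref{thm:main} follows from the next statement, which also covers curved cones.

\begin{theorem}[\textbf{Optimal Partitions are not Polyhedral}]\label{thm:gauss}
Let $k\geq3$ and $0<\rho<1$, and let $A$ be a balanced conical Condorcet partition of $\R^N$. Suppose that $A$ is polyhedral, or that $M_a(A)\neq0$ for some $a$. Then some balanced Condorcet partition $B$ of $\R^N$ has $S_\rho(B)>S_\rho(A)$. In the polyhedral case, the parts of $B$ may be chosen to have null boundaries.
\end{theorem}

The moment hypothesis holds, for example, if the event that some candidate wins is correlated with that candidate's Borda score. For $k=3$ it always holds, as we note at the end of \S\ref{sec:high}.

\subsection{Organization}
The first variation is computed in \S\ref{sec:var}. In \S\ref{sec:refl} we show that it rules out flat interfaces in the free region, and in \S\ref{sec:main} we deduce Theorem \ref{thm:gauss}. The two regimes for three candidates are treated in \S\ref{sec:high} and \S\ref{sec:low}. We return to elections in \S\ref{sec:vote}.

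\section{The First Variation}\label{sec:var}

In \S\ref{sec:var}--\S\ref{sec:main}, $A$ is a balanced conical Condorcet partition. Let $K_a$ be the support of the restriction of $\gamma$ to $A_a\cap F$. Since $\gamma(A_a\cap F)=\gamma(F)/k>0$, the set $K_a$ is a nonempty closed cone. The sets $K_a$ cover $F$. Write $u_{ab}=1_{A_a}-1_{A_b}$, and consider the condition
\begin{equation}\label{eq:EL}
T_\rho u_{ab}\geq0\quad\text{on }K_a,\qquad\text{for all }a\neq b.
\end{equation}
Since $u_{ba}=-u_{ab}$, it implies that $T_\rho u_{ab}=0$ on $K_a\cap K_b$.

\begin{lemma}[\textbf{Exchange of Mass}]\label{lem:var}
If \eqref{eq:EL} fails, then the conclusions of Theorem \ref{thm:gauss} hold.
\end{lemma}

\begin{proof}
Suppose $T_\rho u_{ab}(y)<0$ at some $y\in K_a$. We have $0\in K_b$, and dilation invariance gives $T_\rho u_{ab}(0)=\gamma(A_a)-\gamma(A_b)=0$. Hence there are sets $D\subseteq A_a\cap F$ near $y$ and $D'\subseteq A_b\cap F$ near $0$, of the same positive measure, such that
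\[
\sup_DT_\rho u_{ab}<\inf_{D'}T_\rho u_{ab}.
\]
In the polyhedral case we take $D$ and $D'$ to be balls. Exchanging their labels gives a balanced Condorcet partition $B$. With $h=1_{D'}-1_D$,
\[
S_\rho(B)-S_\rho(A)=2\int h\,T_\rho u_{ab}\,d\gamma+2\int h\,T_\rho h\,d\gamma>0.\qedhere
\]
\end{proof}

\section{Analyticity and Reflections}\label{sec:refl}

Throughout this section we assume \eqref{eq:EL}, fix $a\neq b$, and write $u=u_{ab}$. A reflection $R$ in a hyperplane through the origin is a \emph{mirror} if $u\circ R=-u$ almost everywhere.

\begin{lemma}[\textbf{Flat Interfaces Give Mirrors}]\label{lem:mirror}
Let $H$ be a hyperplane through the origin. If $K_a\cap K_b\cap H$ has positive measure in $H$, then the reflection in $H$ is a mirror.
\end{lemma}

\begin{proof}
The analytic function $T_\rho u$ vanishes on a set of positive measure in $H$, and hence on all of $H$. Write $\R^N=H\times\R$, let $\lambda=\sqrt{1-\rho^2}$, and for $r>0$ define
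\[
U_r(x)=\frac1{\sqrt{2\pi}}\int_\R u(x,rt)e^{-t^2/2}\,dt,\qquad x\in H.
\]
The restriction of $T_\rho u$ to $H$ is the image of $U_\lambda$ under the Ornstein--Uhlenbeck operator of $H$. So $U_\lambda=0$ almost everywhere. Dilation invariance gives $U_r(x)=U_\lambda(\lambda x/r)$. Therefore, for almost every $x$ and all rational $r>0$,
\[
\int_0^\infty\big(u(x,t)+u(x,-t)\big)e^{-t^2/2r^2}\,dt=0.
\]
By uniqueness of the Laplace transform in the variable $t^2$, we have $u(x,-t)=-u(x,t)$ almost everywhere.
\end{proof}

The next lemma is where the Condorcet criterion enters.

\begin{lemma}[\textbf{There are no Mirrors}]\label{lem:nomirror}
No reflection is a mirror.
\end{lemma}

\begin{proof}
Let $R_0$ be the reflection in $H_0=\{m_{ab}=0\}$. We first show that $R_0$ is not a mirror. By \eqref{eq:gram},
\[
m_{ba}(R_0y)=m_{ab}(y),\qquad m_{bd}(R_0y)=m_{bd}(y)+\tfrac23m_{ab}(y)\quad(d\neq a,b).
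\]
Fix a third candidate $c$. Since the margins are linearly independent, there is a point $y$ with
\[
m_{ab}(y)=3,\qquad m_{cd}(y)=1\ \ (d\neq c),\qquad m_{bd}(y)=1\ \ (d\neq a,b,c).
\]
Then $y\in C_c$ and $R_0y\in C_b$. So $u=0$ near $y$ and $u=-1$ near $R_0y$, and $R_0$ is not a mirror.

Now suppose that $R$ is a mirror. The wall
\[
\Sigma=\{m_{ab}=0,\ m_{ac}>0\text{ and }m_{bc}>0\text{ for all }c\neq a,b\}
\]
is nonempty and relatively open in $H_0$. It separates $C_a$ from $C_b$, so $u=\operatorname{sign}m_{ab}$ almost everywhere near $\Sigma$. Consequently
\begin{equation}\label{eq:image}
u(y)=-\operatorname{sign}\ip{R\nu_{ab}}{y}\quad\text{for almost every $y$ near }R\Sigma.
\end{equation}

\emph{Case 1: $R\Sigma$ meets $F$.} Since $F$ is open, \eqref{eq:image} shows that $K_a\cap K_b$ contains a relatively open subset of $RH_0$. By Lemma \ref{lem:mirror}, the reflection $R'=RR_0R$ in $RH_0$ is a mirror. Then $R_0=RR'R$ is a product of three mirrors, and so is a mirror. This is a contradiction.

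\emph{Case 2: $R\Sigma\subseteq\bigcup_c\overline{C_c}$.} By \eqref{eq:image}, $R\Sigma$ misses $\overline{C_c}$ for $c\neq a,b$, and it misses the open sets $C_a$ and $C_b$. So $R\Sigma\subseteq\partial C_a\cup\partial C_b$. Exchanging $a$ and $b$ if necessary, a relatively open part of $R\Sigma$ lies in a facet
\[
\{m_{ac}=0,\ m_{ad}>0\text{ for all }d\neq a,c\}
\]
of $C_a$. Next to this facet, $u=1$ on the side $m_{ac}>0$. Comparing with \eqref{eq:image} gives $R\nu_{ab}=-\nu_{ac}$. If $c=b$, then $R=R_0$, which we have excluded. If $c\neq b$, then every $y\in\Sigma$ satisfies
\[
m_{ab}(Ry)=\ip{R\nu_{ab}}{y}=-m_{ac}(y)<0.
\]
So $Ry$ cannot lie in the facet, which is again a contradiction.
\end{proof}

\section{The Main Theorem}\label{sec:main}

It remains to find a flat interface in the free region.

\begin{lemma}[\textbf{The Free Region}]\label{lem:conn}
If $k\geq4$, then $F$ is connected. If $k=3$, then $F$ has two components, of equal measure.
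\end{lemma}

\begin{proof}
For $k=3$, the components are $F_+=\{m_{12},m_{23},m_{31}>0\}$ and $F_-=-F_+$.

Let $k\geq4$. The signs of the margins define a tournament. Call a tournament \emph{free} if each candidate suffers a defeat. The open orthants of free tournaments form a dense subset of $F$. If two free tournaments differ in one edge, then their common facet lies in $F$. It therefore suffices to connect any two free tournaments by single reversals, through free tournaments.

Every free tournament contains a directed triangle $(a,b,c)$. All free tournaments containing this triangle are connected to each other. Indeed, we may first direct the edges between the triangle and the other candidates away from the triangle, one at a time, and then change the remaining edges at will.

Some free tournament contains both $(a,b,c)$ and $(a,b,d)$, so we may replace any one vertex of the triangle. Such replacements reach every triple of candidates. They also reverse the orientation, by the sequence $(a,b,c)$, $(a,b,d)$, $(b,d,c)$, $(c,b,a)$.
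\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
By Lemma \ref{lem:var}, it is enough to derive a contradiction from \eqref{eq:EL}. Under that assumption, Lemmas \ref{lem:mirror} and \ref{lem:nomirror} show:
\begin{equation}\label{eq:noflat}
\text{for $a\neq b$, the set $K_a\cap K_b$ is null in every hyperplane through the origin.}
\end{equation}
Each label occupies a fraction $1/k$ of $F$. By Lemma \ref{lem:conn}, if $k\geq4$ then all labels occur in the single component of $F$. If $k=3$, then at least two labels occur in each component, and so some label occurs in both.

Suppose that $A$ is polyhedral. Some component of $F$ carries two labels, so it meets a wall between two chambers with different labels. This contradicts \eqref{eq:noflat}.

Now suppose that the vectors $M_a=M_a(A)$ are not all zero. Their sum is zero, so they are not all equal. We have $T_\rho u_{ab}(0)=0$ and
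\[
\nabla T_\rho u_{ab}(0)=\frac{\rho}{\sqrt{1-\rho^2}}(M_a-M_b).
\]
Apply \eqref{eq:EL} at $ty$ and let $t\downarrow0$. This gives
\begin{equation}\label{eq:max}
\ip{M_a}{y}=g(y):=\max_b\ip{M_b}{y}\qquad\text{for all }y\in K_a.
\end{equation}
If $g$ is linear on a component of $F$, then by \eqref{eq:max} all labels occurring in that component have the same moment. By the first paragraph, this cannot hold for every component.

Hence $F$ contains a relatively open piece $W$ of a hyperplane through the origin, on the two sides of which $g$ is given by distinct vectors $M$ and $M'$. By \eqref{eq:max}, and since the sets $K_a$ are closed, each point of $W$ lies in $K_a\cap K_b$ for some $a,b$ with $M_a=M$ and $M_b=M'$. One of these finitely many intersections has positive measure in $W$. This contradicts \eqref{eq:noflat}.
\end{proof}

\section{Three Candidates at High Noise}\label{sec:high}

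From now on $k=3$. Write $y=(x,z,w)\in\R^2\times\R\times\R^{N-3}$. Let $d_1,d_2,d_3\in\R^2$ be unit vectors with sum zero, and put $n_{ab}=(d_a-d_b)/\sqrt3$. By \eqref{eq:gram}, we may choose the coordinates so that
\[
m_{ab}=\frac{\sqrt8\ip{n_{ab}}{x}+z}{3}\qquad\text{for }ab=12,23,31.
\]
The Borda score $\sum_bm_{ab}$ is a fixed positive multiple of $\ip{d_a}{x}$. At height $z$, the free region is an equilateral triangle centered at $x=0$, with inradius $s=|z|/\sqrt8$.

On the unit sphere of $\R^3$, the sets $\overline{F_\pm}$ are two equilateral triangles with side $\pi/3$ and circumradius $r_0$. The wall between $C_a$ and $C_b$ is an arc joining a vertex of one triangle to a vertex of the other. Its length is $2\pi/3$, since $m_{ac}$ and $m_{bc}$ have conditional correlation $1/2$ given $m_{ab}$.

Black's partition $\phi^B$ assigns to $a$ the points of $F$ in the sector
\[
V_a=\{\ip{d_a}{x}=\max_b\ip{d_b}{x}\}.
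\]
The maximin partition $\phi^M$ cuts each spherical triangle along the three arcs from its center to its vertices, and gives each piece to the adjacent Condorcet cone. For a fractional partition $\phi$ and a partition $\psi$, let
\[
d(\phi,\psi)=1-\sum_a\int\phi_a\psi_a\,d\gamma
\]
be their probability of disagreement.

\begin{prop}[\textbf{Black's Rule Maximizes the First Moments}]\label{prop:high}
There is an absolute constant $c>0$ such that every fractional Condorcet partition $\phi$, in any dimension, satisfies
\[
\sum_a|M_a(\phi)|^2\leq\sum_a|M_a(\phi^B)|^2-c\,d(\phi,\phi^B)^2.
\]
\end{prop}

\begin{proof}
By symmetry, $M_a(\phi^B)=\beta d_a$ for some $\beta\in\R$. For $a\neq b$, let $h_{ab}$ equal $\phi_b$ on $F\cap V_a$, equal $-\phi_a$ on $F\cap V_b$, and vanish elsewhere. Then $h_{ab}$ has the sign of $\ip{n_{ab}}{x}$. Set
\[
t_{ab}=\int h_{ab}\,y\,d\gamma,\qquad\Lambda_{ab}=\int h_{ab}\ip{n_{ab}}{x}\,d\gamma\geq0,\qquad\Lambda=\sum_{a<b}\Lambda_{ab}.
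\]
The differences $\delta_b=M_b(\phi)-\beta d_b$ satisfy $\delta_b=\sum_{a\neq b}t_{ab}$, and $t_{ba}=-t_{ab}$. Hence
\begin{equation}\label{eq:delta}
\sum_a\ip{d_a}{\delta_a}=-\sqrt3\,\Lambda,\qquad\sum_a|\delta_a|^2\leq3\sum_{a<b}|t_{ab}|^2.
\end{equation}

\emph{Step 1: $\beta\geq1/3$.} By \eqref{eq:delta}, we have $3\beta\geq\sum_a\ip{d_a}{M_a(\phi^M)}$. We evaluate the right side in $\R^3$ by the divergence theorem. A planar sector of angle $\alpha$, between parts $a$ and $b$, contributes $(2\pi)^{-3/2}\alpha\ip{d_a-d_b}{\nu}$, where $\nu$ is its unit normal pointing into part $a$. This inner product is $\sqrt{24}/3$ for the three walls between Condorcet cones. It is $3/2$ for the six sectors inside $F$. So
\[
3\beta\geq(2\pi)^{-3/2}\Big(\frac{2\pi\sqrt{24}}3+9r_0\Big)>1.003.
\]

\emph{Step 2: planar estimates.} Consider $h=h_{12}$, the other pairs being symmetric. Put $\xi=\ip{n_{12}}{x}$ and $\eta=-\ip{d_3}{x}$, and fix $(z,w)$. After replacing $\xi$ by $-\xi$ and $h$ by $-h$ when $z<0$, the function $h$ is supported in
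\[
\xi\geq-s,\qquad|\eta|\leq\frac{2s-\xi}{\sqrt3},\qquad\eta\geq-\frac{|\xi|}{\sqrt3}.
\]
Let $p$ be the product of $h$ and the Gaussian density of $x$. Then $|p|\leq1/(2\pi)$. Put $L=\iint p\,\xi\,d\xi\,d\eta=\iint|p\,\xi|\,d\xi\,d\eta$.

The section of the support at $\xi>0$ has length at most $2s/\sqrt3$. The section at $\xi=-\tau\in[-s,0]$ has length $2(s+\tau)/\sqrt3$. On either side of $\xi=0$, a given mass has the least possible moment when it fills the sections nearest to $\xi=0$. If it fills them up to distance $ts$, the ratio of squared mass to moment is $s/(\sqrt3\pi)$ times
\[
2\quad(\text{on the side }\xi>0),\qquad\frac{3(2+t)^2}{2(3+2t)}\leq\frac{27}{10}\quad(\text{on the side }\xi<0,\text{ where }t\leq1).
\]
Since $p$ has opposite signs on the two sides, we obtain
\begin{equation}\label{eq:p1}
\Big(\iint p\Big)^2\leq c_1sL,\qquad\Big(\iint|p|\Big)^2\leq4c_1sL,\qquad c_1=\frac{9\sqrt3}{10\pi}.
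\end{equation}
For fixed $\eta$, the same argument gives $(\int p\,d\xi)^2\leq\pi^{-1}\int p\,\xi\,d\xi$. On the support we have $-s/\sqrt3\leq\eta\leq\sqrt3s$. So the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:p2}
\Big(\iint p\,\eta\Big)^2\leq c_2s^3L,\qquad c_2=\frac{28}{9\sqrt3\,\pi}.
\end{equation}
Finally, integrating $|\xi|/(2\pi)$ over the whole triangle gives
\begin{equation}\label{eq:p3}
L\leq c_3s^3,\qquad c_3=\frac8{3\sqrt3\,\pi}.
\end{equation}

\emph{Step 3: integration over $(z,w)$.} We have $\E L=\Lambda_{12}$. If $\ell$ is a linear form of norm one in $(z,w)$, then $\E[\ell^2|z|]\leq\E|z|^3=2\sqrt{2/\pi}$. Apply the Cauchy--Schwarz inequality with \eqref{eq:p1} to the $(z,w)$ component of $t_{12}$, and with \eqref{eq:p2} to its $\eta$ component. Apply \eqref{eq:p3} to its $\xi$ component, which equals $\Lambda_{12}$. The result is
\[
|t_{12}|^2\leq2\sqrt{\frac2\pi}\Big(\frac{c_1}{\sqrt8}+\frac{c_2+c_3}{8\sqrt8}\Big)\Lambda_{12}\leq0.36\,\Lambda_{12}.
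\]
Together with \eqref{eq:delta} and Step 1, this gives
\[
\sum_a|M_a(\phi)|^2-3\beta^2=-2\sqrt3\,\beta\Lambda+\sum_a|\delta_a|^2\leq\Big(1.08-\frac2{\sqrt3}\Big)\Lambda\leq-0.07\,\Lambda.
\]
To finish, note that $d(\phi,\phi^B)=\sum_{a<b}\int|h_{ab}|\,d\gamma$. By the second bound in \eqref{eq:p1}, the square of this quantity is at most a constant times $\Lambda$.
\end{proof}

By \eqref{eq:p3}, $\Lambda_{ab}\leq c_3\E s^3<0.035$. So \eqref{eq:delta} gives $\sum_a\ip{d_a}{M_a(\phi)}>0.8$ for every $\phi$. Thus, for three candidates, Theorem \ref{thm:gauss} excludes \emph{every} conical partition.

\section{Three Candidates at Low Noise}\label{sec:low}

Let $X,Z$ be independent standard Gaussian vectors, and put
\[
X_t=X\cos t+Z\sin t,\qquad Z_t=Z\cos t-X\sin t.
\]
For $0<t<\pi/2$, write $N_t(\phi)=1-S_{\cos t}(\phi)$. This is the probability that labels drawn independently from $\phi(X_0)$ and $\phi(X_t)$ differ. The process $(X_t,Z_t)$ is stationary, so the union bound gives, as in \cite{ko12},
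\begin{equation}\label{eq:sub}
N_{Jt}(\phi)\leq JN_t(\phi)\qquad\text{for integers }J\geq1\text{ with }Jt<\pi/2.
\end{equation}

On $S^2$, the interfaces of $\phi^M$ have total length $\ell_*=2\pi+6r_0$. In $\R^3$, the direction of $X_t$ traverses a uniformly random great circle as $t$ runs over $[0,2\pi]$. By Crofton's formula, it crosses the interfaces $\ell_*/\pi$ times on average. Stationarity then gives
\begin{equation}\label{eq:crofton}
N_t(\phi^M)\leq\frac{\ell_*}{2\pi^2}\,t=c_*t.
\end{equation}

\begin{lemma}[\textbf{A Steiner Problem}]\label{lem:steiner}
Let $(A_1,A_2,A_3)$ be a partition of $S^2$ into sets of finite perimeter, with $C_a\cap S^2\subseteq A_a$. Then its interfaces have total length at least $\ell_*$. Equality holds only for the maximin partition, up to null sets.
\end{lemma}

\begin{proof}
Outside the two closed triangles, the interfaces are the three walls, of total length $2\pi$. Let $\Delta$ be one of the closed triangles, and let $v_{ab}$ be its vertex on the wall between $C_a$ and $C_b$.

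The oriented boundary of $A_a$ is a cycle, and outside the triangles it consists of two of the walls. So its restriction to $\Delta$ is an integral $1$-current with boundary $\pm(\delta_{v_{ab}}-\delta_{v_{ac}})$. An integral $1$-current is a sum of simple oriented curves, with no cancellation of mass or of boundary mass \cite[4.2.25]{federer69}. Hence the reduced boundary of $A_a$ contains, up to a set of length zero, an arc $\Gamma_a\subseteq\Delta$ from $v_{ab}$ to $v_{ac}$.

Follow $\Gamma_2$ from $v_{23}$ until it first meets $\Gamma_1$, at a point $o$. The length of the interfaces in $\Delta$ is then at least
\[
\operatorname{dist}(o,v_{12})+\operatorname{dist}(o,v_{13})+\operatorname{dist}(o,v_{23}).
\]
The triangle has diameter less than $\pi/2$ and its vertices are not collinear, so this sum is strictly geodesically convex in $o\in\Delta$. By symmetry, its unique minimum is $3r_0$, attained at the center.

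In the case of equality, the interfaces in $\Delta$ are the three arcs from the center to the vertices. Each of the three pieces then carries the label of the adjacent Condorcet cone.
\end{proof}

The next lemma is a known form of the relation between noise sensitivity and Gaussian perimeter; compare \cite{ledoux94,ko12}. We include the short proof. Recall that $\mathrm{Per}_\gamma(A)$ is the supremum of $\int_A(\ip{y}{V}-\operatorname{div}V)\,d\gamma$ over smooth compactly supported vector fields with $|V|<1$.

\begin{lemma}[\textbf{Perimeter}]\label{lem:per}
For measurable $A\subseteq\R^3$,
\[
\liminf_{t\downarrow0}\frac1t\,\P[X\in A,\ X_t\notin A]\geq\frac{\mathrm{Per}_\gamma(A)}{\sqrt{2\pi}}.
\]
\end{lemma}

\begin{proof}
Let $\zeta$ be a smooth compactly supported vector field. Put $q(y,v)=\tanh\ip{\zeta(y)}{v}$ and $V(y)=\E[Zq(y,Z)]$. By stationarity and Gaussian integration by parts,
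\begin{align*}
2\P[X\in A,\ X_t\notin A]&\geq\E\big[(1_A(X_t)-1_A(X))\,q(X,Z)\big]\\
&=\E\big[1_A(X)\big(q(X_{-t},Z_{-t})-q(X,Z)\big)\big]\\
&=t\int_A(\ip{y}{V}-\operatorname{div}V)\,d\gamma+o(t).
\end{align*}
The map $\zeta\mapsto\E[Z\tanh\ip{\zeta}{Z}]$ is a diffeomorphism from $\R^3$ onto the open ball of radius $\sqrt{2/\pi}$, and it fixes the origin. So every smooth compactly supported $V$ with $|V|<\sqrt{2/\pi}$ arises in this way.
\end{proof}

\begin{prop}[\textbf{Maximin Minimizes Sensitivity}]\label{prop:low}
Let $t_j\downarrow0$, and let $\phi^j$ be fractional Condorcet partitions in arbitrary dimensions. Then $\liminf_jN_{t_j}(\phi^j)/t_j\geq c_*$. If $N_{t_j}(\phi^j)/t_j\to c_*$, then $d(\phi^j,\phi^M)\to0$.
\end{prop}

\begin{proof}
Suppose first that all dimensions equal $3$. Passing to a subsequence, we may assume that $N_{t_j}(\phi^j)/t_j\to c<\infty$, and that $\phi^j$ converges weakly in $L^2(\gamma)$ to a fractional Condorcet partition $\phi$.

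Fix $t\in(0,\pi/2)$ and put $J_j=\lfloor t/t_j\rfloor$. The operators $T_\rho$ are compact and depend continuously on $\rho\in(0,1)$ in norm. So \eqref{eq:sub} gives
\[
N_t(\phi)=\lim_jN_{J_jt_j}(\phi^j)\leq ct.
\]
Letting $t\downarrow0$ shows that $\int|\phi|^2d\gamma=1$. Thus $\phi$ is a partition $(A_1,A_2,A_3)$.

Let $\ell(r)$ be the length of the interfaces of the partition $(\{v\in S^2\colon rv\in A_a\})_a$. By Lemma \ref{lem:per}, the coarea formula and Lemma \ref{lem:steiner},
\[
c\geq\frac1{\sqrt{2\pi}}\sum_a\mathrm{Per}_\gamma(A_a)\geq\frac2{(2\pi)^2}\int_0^\infty\ell(r)\,re^{-r^2/2}\,dr\geq\frac{\ell_*}{2\pi^2}=c_*.
\]
If $c=c_*$, then almost every spherical section is the maximin partition, so $\phi=\phi^M$. The functional $d(\cdot,\phi^M)$ is weakly continuous, and the case of dimension $3$ follows.

This case has the following uniform consequence. For each $\eps>0$ there is $\kappa>0$ such that, as $t\downarrow0$, all fractional Condorcet partitions $\psi$ of $\R^3$ satisfy
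\[
N_t(\psi)/t\geq c_*-o(1)+\kappa\,1_{\{d(\psi,\phi^M)\geq\eps\}}.
\]
In higher dimensions, $T_\rho$ is a tensor product of positive contractions acting on $(x,z)$ and on $w$. Hence $N_t(\phi)\geq\E_wN_t(\phi(\cdot,w))$. Each $\phi(\cdot,w)$ is a fractional Condorcet partition of $\R^3$. Averaging the last display over $w$ proves both assertions.
\end{proof}

\section{Back to Elections}\label{sec:vote}

Given a profile of $n$ ballots, let $n_\tau$ be the number of voters with ranking $\tau$, and put
\[
Y^n_\tau=\sqrt{k!/n}\,(n_\tau-n/k!).
\]
The vector $Y^n$ lies in the subspace of $\R^{\mathfrak S_k}$ with coordinate sum zero, which we identify with $\R^{k!-1}$. Define $\nu_{ab}(\tau)=\pm1/\sqrt{k!}$, according to whether $\tau$ ranks $a$ above or below $b$. These vectors satisfy \eqref{eq:gram}, and $a$ is a Condorcet winner exactly when $Y^n\in C_a$. By the Central Limit Theorem, $(Y^n(\sigma),Y^n(\sigma'))$ converges in law to a pair of $\rho$-correlated standard Gaussian vectors.

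\begin{proof}[Proof of Theorem \ref{thm:main}]
The hyperplanes of $f$ that miss the uniform distribution are irrelevant with probability tending to one. The others define a balanced polyhedral Condorcet partition $A$ with $\Stab_\rho(f)=S_\rho(A)$.

Theorem \ref{thm:gauss} provides a balanced Condorcet partition $B$ with $S_\rho(B)>S_\rho(A)$, whose parts have null boundaries. Let $g_n=a$ when $Y^n\in B_a$. This is a Condorcet method. By the Central Limit Theorem, $\P[g_n=a]\to1/k$ and $\Stab_\rho(g_n)\to S_\rho(B)$.

One ballot moves $Y^n$ by $O(n^{-1/2})$. So each influence is at most the probability that $Y^n$ lies within $O(n^{-1/2})$ of $\bigcup_a\partial B_a$, and this probability tends to zero. Thus $(g_n)$ is admissible.
\end{proof}

For upper bounds on arbitrary rules we use the multidimensional invariance principle of Isaksson and Mossel \cite[\S3]{im12}, which extends that of \cite{moo10}. We need it in the following form.

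Expand functions on $\mathfrak S_k^n$ as multilinear polynomials in an orthonormal basis for each ballot. Let $Q_n$ be a vector of a fixed number of such polynomials, each with variance at most $1$. Suppose that their influences tend uniformly to zero. Suppose also that, for a fixed $\eta>0$ and all $j$, the weight of each one above degree $j$ is at most $(1-\eta)^{2j}$. Let $G$ be a family of independent standard Gaussians, substituted for the nonconstant basis functions. Then
\[
\E\Psi(Q_n(\sigma))-\E\Psi(Q_n(G))\to0
\]
for every Lipschitz function $\Psi$.

\begin{lemma}[\textbf{Passage to Gaussian Space}]\label{lem:inv}
Let $k=3$, let $(f_n)$ be admissible, and fix $\rho\in(0,1)$ and $\eps>0$. For all large $n$, there is a fractional Condorcet partition $\phi$ of $\R^{5n}$ such that each of the differences
\begin{gather*}
S_\rho(\phi)-\Stab_\rho(f_n),\qquad\int\phi_a\,d\gamma-\tfrac13,\\
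d(\phi,\phi^B)-\P[f_n\neq\Bl],\qquad d(\phi,\phi^M)-\P[f_n\neq\Mm]
\end{gather*}
is at most $\eps$ in absolute value.
\end{lemma}

\begin{proof}
Regard $f_n$ as taking values in the vertices of the simplex. For small $\eta>0$, let $Q$ be its multilinear expansion with the part of degree $j$ multiplied by $(1-\eta)^j$. On ballots, $Q$ is a noisy average of $f_n$, so it takes values in the simplex. Let $L$ be the vector of the three margins divided by $\sqrt n$. The invariance principle applies to $(Q,L)$. The coordinates of $L(G)$ are linear forms satisfying \eqref{eq:gram}, and we use them as the Gaussian margins.

Let $\widetilde\phi$ be the nearest point projection of $Q(G)$ onto the simplex. By invariance, $Q(G)-\widetilde\phi\to0$ in $L^1$. Gaussian hypercontractivity bounds $Q(G)$ in $L^p$ for some $p=p(\eta)>2$, so the convergence also holds in $L^2$. Therefore
\[
\int\widetilde\phi_a\,d\gamma\to\tfrac13,\qquad S_\rho(\widetilde\phi)=\Stab_{\rho(1-\eta)^2}(f_n)+o(1).
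\]
The last stability differs from $\Stab_\rho(f_n)$ by at most $2\eta/(1-\rho)$.

Let $D\subseteq\R^3$ be a finite union of polyhedral cones. Approximating $1_D$ by Lipschitz functions and using invariance, we get
\[
\E[\widetilde\phi_a1_D(L(G))]=\E[Q_a(\sigma)1_D(L(\sigma))]+o(1).
\]
The expectation on the right differs from $\P[f_n=a,\ L\in D]$ by at most the probability that noise of rate $\eta$ changes $1_D(L)$. By the Central Limit Theorem, this probability tends to zero as $n\to\infty$ and then $\eta\to0$.

Taking $D$ to be the parts of $\phi^B$ and $\phi^M$ controls the two probabilities of disagreement. Taking $D$ to be a Condorcet cone shows that $\int_{C_a}(1-\widetilde\phi_a)\,d\gamma$ is small. Redefining $\widetilde\phi$ on each $C_a$ to be the $a$th vertex is then a small change in $L^2$, and it produces $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
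We have $\Stab_\rho(\Bl)=S_\rho(\phi^B)$ and $\Stab_\rho(\Mm)=S_\rho(\phi^M)$, and both rules are admissible.

(a) Let $\phi$ be given by Lemma \ref{lem:inv}, and put $d=d(\phi,\phi^B)$. Compare the Hermite expansions of $S_\rho(\phi)$ and $S_\rho(\phi^B)$. The terms of degree zero differ by $O(\eps)$. The terms of degree one are compared in Proposition \ref{prop:high}. The remaining terms differ by at most
\[
\rho^2\|\phi-\phi^B\|_2\,\|\phi+\phi^B\|_2\leq2\rho^2\sqrt{2d}.
\]
Hence
\[
S_\rho(\phi)-S_\rho(\phi^B)\leq O(\eps)-c\rho d^2+2\sqrt2\,\rho^2\sqrt d.
\]
Let $n\to\infty$ and then $\eps\to0$. The function $-c\rho d^2+2\sqrt2\rho^2\sqrt d$ is at most $C\rho^{7/3}$, and it is negative for $d>C\rho^{2/3}$. Both assertions follow.

(b) Let $t_j\downarrow0$, and for each $j$ take an admissible sequence. Apply Lemma \ref{lem:inv} to it with $\rho=\cos t_j$ and $\eps=t_j^2$. The first part of Proposition \ref{prop:low} gives $1-s_3(\cos t)\geq(c_*-o(1))t$. On the other hand, \eqref{eq:crofton} gives
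\[
1-s_3(\cos t)\leq1-\Stab_{\cos t}(\Mm)\leq c_*t.
\]
This proves the asymptotic formula.

If no function $\omega$ existed, we could choose $t_j\downarrow0$ and rules at least as stable as maximin, up to an error $t_j^2$, whose disagreement with maximin stays bounded away from zero. The corresponding fractional partitions would satisfy $N_{t_j}(\phi^j)/t_j\to c_*$. This contradicts the second part of Proposition \ref{prop:low}.
\end{proof}

\end{document}
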